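\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\<{\langle}
\def\>{\rangle}
\def\d{\partial}
\def\w{\omega}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\unskip\nobreak\hfill$\blacksquare$\vspace{1.5ex}}

\begin{document}

\title{Cartan's problem for hypersurfaces\\ of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the hypersurfaces of $\R^4$ whose conformal deformations depend on infinitely
many parameters. Namely, we prove that a family of conformal immersions
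$M^3\to\R^4$ has at most seven effective parameters, unless its members are locally conformally
flat, surface-like or conformally ruled. We also construct one-parameter families of a
kind that is absent from Cartan's classification in dimension $n\geq 5$.
\end{abstract}

\section{Introduction}

Much of classical submanifold theory asks how little one has to know about an immersion in
order to recover it. For a surface in $\R^3$ the conformal structure is never enough, since
any two surfaces are locally conformal. Something has to be added, and the problems of
Christoffel and Blaschke arise by adding, respectively, the Gauss map and an enveloped sphere
congruence. For a hypersurface $f\colon M^n\to\R^{n+1}$ with $n\geq 3$ the conformal structure
is a serious restriction by itself. \emph{Cartan's problem} is to find the hypersurfaces that
it fails to determine up to a M\"obius transformation, and to say in how many ways they can
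be deformed.

Cartan \cite{ca1} gave the answer for $n\geq 5$; see \cite{dt1} and \cite{dt3} for modern
treatments. A deformable hypersurface is then either conformally flat or the envelope of a
two-parameter congruence of hyperspheres. Three classes can be deformed with the freedom of
arbitrary functions: the conformally flat, the surface-like and the conformally ruled
hypersurfaces. The others have either a one-parameter family of deformations or a single one.

In dimensions four and three Cartan obtained only partial results \cite{ca2}, \cite{ca3}.
This gap is pointed out by Dajczer and Tojeiro in their work on Blaschke's problem \cite{dt2},
where these two dimensions require arguments of their own, and again in \cite{ct}.
Dimension three is different in nature from all others. The starting point for $n\geq 4$ is that
the Weyl tensor imposes algebraic conditions on the second fundamental form, and for $n=3$
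the Weyl tensor is zero. Special classes are well studied, notably the conformally flat
hypersurfaces \cite{ca1}, \cite{hj}, \cite{hs} and the hypersurfaces that are isometric to a
hypersurface of another space form \cite{cat}. As far as we know, however, nothing general has
been proved on how flexible a hypersurface of $\R^4$ can be.

In this article we find all the hypersurfaces of $\R^4$ with infinite-dimensional flexibility.
Let $(M^3,g)$ be a Riemannian manifold. By a \emph{family with $m$ parameters} we mean a smooth map
$(x,t)\in M^3\times\Lambda\mapsto f_t(x)\in\R^4$, with $\Lambda\subset\R^m$ open and nonempty,
such that each $f_t$ is a conformal immersion of $(M^3,g)$. The family is \emph{effective} if no two
of its members are conformally congruent on a nonempty open subset. For real analytic immersions of a
connected manifold this just means that the members are pairwise noncongruent.

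A hypersurface of $\R^4$ is \emph{surface-like} if, after a M\"obius transformation, it is an open
subset of a cylinder over a surface in $\R^3$, a cone over a surface in $\Sf^3$, or a rotation
hypersurface over a surface in $\R^3_+$. It is \emph{conformally ruled} if it is foliated by
open subsets of round two-spheres or planes.

\begin{theorem}\po\label{main}
Let $f_t\colon M^3\to\R^4$, $t\in\Lambda$, be an effective family of conformal immersions with
$m\geq 8$ parameters. Then each point of an open dense subset of $M^3\times\Lambda$ has a
neighborhood $U\times\Lambda'$ such that the hypersurfaces $f_t|_U$, $t\in\Lambda'$, all belong to one
of the following classes:
\begin{itemize}
\item[$(i)$] Conformally flat hypersurfaces.
\item[$(ii)$] Surface-like hypersurfaces.
\item[$(iii)$] Conformally ruled hypersurfaces.
\end{itemize}
Conversely, if $f\colon M^3\to\R^4$ is a real analytic hypersurface in one of these classes, then for
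every $m$ each point of $M^3$ has a neighborhood that carries an effective family with $m$ parameters.
\end{theorem}

Thus Cartan's three classes with functional freedom are the only ones in dimension three as
well. In intrinsic terms, eight parameters can only occur if the metric is somewhere conformal
either to a product $M^2\times\R$ or to
$$
g_{\Sf^2}+(\ell_1^2+\ell_2^2)\,ds^2,
$$
where for each $s$ the functions $\ell_1,\ell_2$ are restrictions to $\Sf^2\subset\R^3$ of affine functions.

One might now expect the rest of Cartan's description to carry over too, at least for continuous
deformations. It does not.

\begin{theorem}\po\label{new}
Let $Q$ be a polynomial of degree four with leading coefficient $-1$ and real roots
$r_1<r_2<r_3<r_4$. Endow $M^3=(r_3,r_4)\times(r_2,r_3)\times(r_1,r_2)$ with the metric
\be\label{metric}
g=\sum_{i=1}^3\frac{dx_i^2}{(x_i-x_j)(x_i-x_k)\,Q(x_i)},\qquad \{i,j,k\}=\{1,2,3\}.
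\ee
Then each point of $M^3$ has a neighborhood that carries an effective one-parameter family of
conformal immersions into $\R^4$. On no open subset is a member of this family conformally flat,
surface-like, conformally ruled, or the envelope of a two-parameter sphere congruence.
\end{theorem}

We do not classify the hypersurfaces whose deformations are isolated or depend on finitely many
parameters, and we do not claim that seven is the best bound for them.

To prove Theorem \ref{main} we let the Cotton tensor $K$ take over the role of the Weyl tensor.
Although $K$ involves one more derivative of the immersion, the Codazzi equation forces it to be
orthogonal to the second fundamental form. The equations for a conformal immersion have six
complex characteristic directions. If none of them is null for $K$, this orthogonality turns the
equations into a system of finite type. If one of them is null, we add that condition to the system
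and examine it again in an adapted frame. The outcome is once more a system of finite type,
unless a certain foliation by surfaces is umbilical. The two ways in which this can happen produce
the classes $(ii)$ and $(iii)$.

\section{Conformal immersions into $\R^4$}

All our arguments are local, so we take $(M^3,g)$ oriented and connected. We use $g$ to identify
vectors with one-forms and symmetric bilinear forms with endomorphisms.

Let $\Psi$ be the standard isometric embedding of $\R^4$ into the light cone of Minkowski space
$\Les^6$. If $f\colon M^3\to\R^4$ induces the metric $e^{2\varphi}g$, then
$F=e^{-\varphi}\,\Psi\circ f$ is an isometric immersion of $(M^3,g)$ into the light cone. Under this
correspondence M\"obius transformations become linear isometries of $\Les^6$; see \cite{dt3}, Chapter~9.

The position vector $F$ is a parallel normal field. Choose normal fields $N$ and $G$ with
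$$
\<N,N\>=\<F,G\>=1,\qquad \<N,F\>=\<N,G\>=\<G,G\>=0.
$$
Geometrically, $N$ is a sphere congruence enveloped by $f$. The second fundamental form and the normal
connection of $F$ can be written as
$$
\alpha=B\,N-g\,G-S\,F,\qquad \nabla^\perp N=C\,F,\qquad \nabla^\perp G=-C\,N,
$$
for symmetric bilinear forms $B$, $S$ and a one-form $C$. Replacing $N$ by $N+\mu F$ replaces $B$ by
$B-\mu g$. The eigenvectors of $B$ are the principal directions of $f$.

Let $P=\mathrm{Ric}-\frac14\,\mathrm{scal}\cdot g$ be the Schouten tensor of $g$. The Gauss equation reads
\be\label{gauss}
P=S+P_B,\qquad P_B=(\tr B)B-B^2-\tfrac14\big((\tr B)^2-\tr B^2\big)g.
\ee
The Codazzi equation says that the two tensors
\be\label{cod}
T(X,Y,Z)=(\nabla_XB)(Y,Z)+C(X)g(Y,Z),\qquad (\nabla_XS)(Y,Z)-C(X)B(Y,Z)
\ee
are totally symmetric. If $C=0$, the Ricci equation says that $B$ and $S$ commute.
The following facts are standard.

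\begin{proposition}\po\label{fund}
$(i)$ Two conformal immersions of $(M^3,g)$ into $\R^4$ are conformally congruent if and only if the
traceless parts of their tensors $B$ agree up to a constant sign.

\noindent $(ii)$ Any commuting Codazzi tensors $B$ and $S$ that satisfy (\ref{gauss}) are locally the data
of a conformal immersion into $\R^4$ with $C=0$.
\end{proposition}

\proof We may choose $N$ so that $\tr B=0$, which determines it up to sign. Contracting $T$ then gives
$2C=\mathrm{div}\,B$, and (\ref{gauss}) gives $S$. So $B$ determines $\alpha$ and $\nabla^\perp$, and both
assertions follow from the fundamental theorem of submanifolds in $\Les^6$. Note that the normal field called $F$
has the same differential as the immersion. Hence the two agree after a translation, and the immersion
then lies in the light cone.\qed

Suppose that $B$ has distinct eigenvalues $\lambda_1,\lambda_2,\lambda_3$, with orthonormal eigenvectors
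$e_1,e_2,e_3$. For this and any other orthonormal frame we write $\theta_i$ for the dual forms and
$\w_{ij}(X)=g(\nabla_Xe_i,e_j)$. By (\ref{cod}),
\be\label{conn}
(\lambda_i-\lambda_j)\,\w_{ij}(e_k)=T_{ijk},\qquad e_k(\lambda_i-\lambda_j)=T_{iik}-T_{jjk},\qquad i\neq j.
\ee
The derivative of the curvature sphere $N+\lambda_iF$ along $e_i$ is $T_{iii}F$. Thus $T_{iii}=0$ means that the
corresponding principal curvature of $f$ is constant along its curvature lines.

We will need the following case of the main theorem of \cite{dft}; see also \cite{dt2}, Section~2.

\begin{theorem}\po\label{umb}
Let $f\colon M^3\to\R^4$ have a simple principal curvature that is constant along its curvature lines.
If the distribution orthogonal to these lines is umbilical, then $f$ is locally surface-like.
\end{theorem}

\section{A necessary condition for an immersion}

The \emph{Cotton tensor} $K$ of $(M^3,g)$ is defined by
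$$
K(X\times Y,Z)=(\nabla_XP)(Y,Z)-(\nabla_YP)(X,Z).
$$
It is symmetric and traceless, and it vanishes identically if and only if $g$ is conformally flat.
It is well known that this is the case when $M^3$ is a hypersurface with a multiple principal curvature at every point.

Let $P_B'$ denote the differential at $B$ of the quadratic map $B\mapsto P_B$. Then $P'_B(g)=B$, and therefore
$$
U_X:=\nabla_XP_B+C(X)B=P'_B\big(T(X,\cdot,\cdot)\big).
$$
From (\ref{gauss}) and (\ref{cod}) we get
\be\label{cot}
K(X\times Y,Z)=U_X(Y,Z)-U_Y(X,Z).
\ee
The right-hand side is bilinear in $B$ and $T$, and we denote it by $\mathcal K(B,T)$. In a positive principal frame set
$$
a_1=\lambda_2-\lambda_3,\qquad a_2=\lambda_3-\lambda_1,\qquad a_3=\lambda_1-\lambda_2.
$$

\begin{lemma}\po\label{le:K}
Up to cyclic permutations of the indices, the components of $K=\mathcal K(B,T)$ are
\be\label{K}
K_{11}=a_1T_{123},\qquad 2K_{23}=a_1T_{111}-a_2T_{122}-a_3T_{133}.
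\ee
In particular,
\be\label{orth}
\<K,B\>=0.
\ee
\end{lemma}

\proof For a symmetric $E$ and $\{i,j,k\}=\{1,2,3\}$ we have
$$
P'_B(E)_{ij}=\lambda_kE_{ij},\qquad
2P'_B(E)_{ii}=(\lambda_j+\lambda_k)E_{ii}+(\lambda_i-\lambda_k)E_{jj}+(\lambda_i-\lambda_j)E_{kk}.
$$
Insert these into $K_{11}=U_{e_2}(e_3,e_1)-U_{e_3}(e_2,e_1)$ and
$K_{23}=U_{e_3}(e_1,e_3)-U_{e_1}(e_3,e_3)$ to obtain (\ref{K}). Then
$\<K,B\>=T_{123}\sum_ia_i\lambda_i=0$.\qed

Where the $\lambda_i$ are distinct, the six \emph{characteristic forms} of $f$ are the complex one-forms
$$
\xi_1^\pm=\sqrt{a_3}\,\theta_2\pm\sqrt{a_2}\,\theta_3
$$
and their cyclic permutations. They satisfy $\xi_i^+\xi_i^-=\lambda_ig-B$, so their kernels are the planes along
which $f$ is umbilical. These are the distributions used by Cartan \cite{ca1} to characterize conformally
flat hypersurfaces of $\R^4$; see also \cite{hj}. By (\ref{K}),
\be\label{null}
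K(\xi_1^\pm,\xi_1^\pm)=2a_2a_3T_{123}\pm2\sqrt{a_2}\sqrt{a_3}\,K_{23}.
\ee
We call $f$ \emph{nondegenerate} at $x$ if the $\lambda_i(x)$ are distinct and $K(\xi,\xi)\neq0$ at $x$ for all six
characteristic forms $\xi$.

The next lemma computes the symbol of the system (\ref{cod}), (\ref{cot}), (\ref{orth}). In it, $g$, $B$
and $K$ are frozen at $x$, and $D$ is the flat derivative of $T_xM$.

\begin{lemma}\po\label{le:symbol}
Let $f$ be nondegenerate at $x$. Denote by $\mathcal S_r$ the space of homogeneous polynomials $\sigma$ of degree $r$ on $T_xM$,
with values in traceless symmetric tensors, such that
$$
\mathcal T:=D\sigma+\tfrac12\,\mathrm{div}\,\sigma\otimes g\ \mbox{ is totally symmetric},\qquad
\mathcal K(B,\mathcal T)=0,\qquad \<K,\sigma\>=0.
$$
Then $\dim\mathcal S_1\leq3$ and $\mathcal S_2=0$.
\end{lemma}

\proof Let $r\in\{1,2\}$ and set $c=\frac12\mathrm{div}\,\sigma$. Differentiating $\mathcal T_{kij}$ in the direction $l$ and
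alternating in $l,k,i$ gives $dc\wedge\theta_j=0$ for every $j$. Hence $c=d\rho$, and $\sigma+\rho g$ is a Codazzi tensor
of flat space. It is therefore the Hessian of a homogeneous polynomial $u$ of degree $r+2$, and $\mathcal T=D^3u$.
By (\ref{K}), the second condition becomes
\be\label{u}
u_{123}=0,\qquad a_iu_{iii}=a_ju_{ijj}+a_ku_{ikk},\qquad\{i,j,k\}=\{1,2,3\}.
\ee

The homogeneous solutions of (\ref{u}) of degree three are determined by the six numbers $u_{ijj}$, $i\neq j$.
For degree four, the derivatives involving all three indices vanish, $u_{iiii}$ is determined by $u_{iijj}$ and $u_{iikk}$,
and $a_iu_{iiij}=a_ju_{ijjj}$. So in both degrees the solutions form a space of dimension at most six.

On the other hand, every power of a characteristic form solves (\ref{u}). The six squares $\xi^2$ are linearly
independent. Indeed, their span contains the three products $\theta_j\theta_k$ and the three forms
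$a_k\theta_j^2+a_j\theta_k^2$, and the determinant of the latter is $2a_1a_2a_3\neq0$. Differentiating in a
direction on which no $\xi$ vanishes shows that the six powers $\xi^{r+2}$ are independent too. Thus
$u=\sum_\xi c_\xi\,\xi^{r+2}$ with $c_\xi\in\mathbb C$.

Since $K$ is traceless, the last condition now reads
$$
\sum_\xi c_\xi\,K(\xi,\xi)\,\xi^r=0.
$$
For $r=2$ this forces $u=0$. For $r=1$ it imposes three independent conditions on the six coefficients.\qed

When a real characteristic form is null for $K$ we use a different frame. Assume that $a_2a_3>0$, so that
$\xi_1^\pm$ are multiples of real forms, and choose $N$ so that $\lambda_1=0$. Keep $e_1$, and rotate $e_2,e_3$ until
$\theta_3$ is proportional to a prescribed one of $\xi_1^\pm$. In this \emph{adapted frame}
\be\label{adapted}
B=\begin{pmatrix}0&0&0\\0&0&\tau\\0&\tau&\kappa\end{pmatrix},\qquad \tau\neq0.
\ee

\begin{lemma}\po\label{le:adapted}
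In an adapted frame, $K_{33}$ vanishes identically if and only if $e_3^\perp$ is integrable. Assume this is so. Let
$h_{ij}=\w_{i3}(e_j)$, $i,j\leq2$, be the second fundamental form of the leaves in $M^3$, and set $y=h_{22}-h_{11}$.
Then $K_{23}=0$, $T_{111}=\tau h_{12}$, and
\begin{gather}
e_1(\tau)=-\tau\w_{12}(e_2),\quad e_2(\tau)=\tau\w_{12}(e_1)-\frac{K_{13}}{\tau},\quad
e_3(\tau)=\tau h_{11}+\frac{K_{12}}{\tau},\label{dtau}\\
\w_{12}(e_3)=h_{12}-\frac{K_{11}}{\tau^2},\label{twist}\\
\kappa y=2\tau\big(\w_{12}(e_1)+\w_{23}(e_3)\big)-\frac{K_{13}}{\tau},\qquad
\kappa h_{12}=\tau\big(\w_{13}(e_3)-\w_{12}(e_2)\big),\label{kappa}\\
\begin{aligned}
e_1(\kappa)&=-3\tau h_{12}-\tau\w_{12}(e_3)-\kappa\w_{13}(e_3),\\
e_2(\kappa)&=e_3(\tau)+\tau(h_{11}-2h_{22})-\kappa\w_{23}(e_3).
\end{aligned}\label{dkappa}
\end{gather}
If, in addition, $y$ and $h_{12}$ vanish identically, then $f$ is conformally ruled.
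\end{lemma}

\proof The components of $\nabla B$, as one-forms, are
\begin{align*}
(\nabla B)_{11}&=0, & (\nabla B)_{12}&=-\tau\w_{13}, & (\nabla B)_{13}&=-\tau\w_{12}-\kappa\w_{13},\\
(\nabla B)_{22}&=-2\tau\w_{23}, & (\nabla B)_{23}&=d\tau-\kappa\w_{23}, & (\nabla B)_{33}&=d\kappa+2\tau\w_{23}.
\end{align*}
The symmetry of $T_{122}$, $T_{112}$ and $T_{113}$ gives
$$
C(e_1)=2\tau\w_{23}(e_1)-\tau\w_{13}(e_2),\quad C(e_2)=-\tau\w_{13}(e_1),\quad
C(e_3)=-\tau\w_{12}(e_1)-\kappa\w_{13}(e_1).
$$
Moreover $P_B=\tau^2(\theta_1^2-\frac12g)$, so (\ref{cot}) yields
\begin{align*}
K_{33}&=\tau C(e_1)-\tau^2\w_{13}(e_2)=2\tau^2\big(\w_{23}(e_1)-\w_{13}(e_2)\big),\\
K_{32}&=-\tau e_1(\tau)-\tau^2\w_{12}(e_2),\qquad K_{31}=\tau^2\w_{12}(e_1)-\tau e_2(\tau),\\
K_{21}&=\tau e_3(\tau)-\tau^2\w_{13}(e_1),\qquad\ \ K_{11}=\tau^2\big(\w_{13}(e_2)-\w_{12}(e_3)\big).
\end{align*}
The first line proves the first assertion, and then $T_{111}=C(e_1)=\tau h_{12}$. The symmetry of $T_{123}$ reads
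$$
-\tau\w_{13}(e_3)=-\tau\w_{12}(e_2)-\kappa h_{12}=e_1(\tau)-\kappa h_{12}.
$$
This gives the second equation in (\ref{kappa}) and the first in (\ref{dtau}), hence also $K_{23}=0$.
The rest of (\ref{dtau}), as well as (\ref{twist}), restates the formulas for $K_{31}$, $K_{21}$ and $K_{11}$.
The symmetry of $T_{223}$ is
$$
C(e_3)-2\tau\w_{23}(e_3)=e_2(\tau)-\kappa h_{22},
$$
which together with (\ref{dtau}) is the first equation in (\ref{kappa}). The symmetry of $T_{133}$ and $T_{233}$ is (\ref{dkappa}).

Finally, if $y=h_{12}=0$, then both $h$ and $B$ are multiples of the metric on the leaves. The leaves are
therefore mapped by $f$ to umbilical surfaces of $\R^4$.\qed

\section{The main lemma}

We now show that, outside the three classes of Theorem \ref{main}, a member of a family can be recovered from
seven numbers.

\begin{lemma}\po\label{le:main}
Let $f_t\colon M^3\to\R^4$, $t\in\Lambda$, be a family of conformal immersions, and assume that $K$ vanishes nowhere.
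Then every nonempty open subset of $M^3\times\Lambda$ contains a nonempty open product $U\times\Lambda'$ for which one of the
following holds:
\begin{itemize}
\item[$(a)$] All $f_t|_U$, $t\in\Lambda'$, are surface-like.
\item[$(b)$] All $f_t|_U$, $t\in\Lambda'$, are conformally ruled.
\item[$(c)$] There is a continuous map $c\colon\Lambda'\to\R^7$ such that $f_t|_U$ and $f_{t'}|_U$ are conformally congruent
whenever $c(t)=c(t')$.
\end{itemize}
\end{lemma}

\proof We shrink $U\times\Lambda'$ finitely many times without further notice, always keeping both factors connected.
In this way any smooth function that we meet may be assumed to vanish either nowhere or everywhere.
Since no open subset of $M^3$ is conformally flat, we may also assume that the $\lambda_i$ are distinct.

Given a smooth map $z\colon U\times\Lambda'\to\R^k$, we say that a quantity is \emph{determined by $z$} if it has the form
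$\Phi(x,z(x,t))$ for a smooth map $\Phi$. The point is that $\Phi$ does not depend on $t$. Suppose that the differential of $z$ along $U$
is determined by $z$, and fix $x_0\in U$. By uniqueness for ordinary differential equations along curves,
$z(x_0,t)=z(x_0,t')$ implies that $z(\cdot,t)=z(\cdot,t')$ on $U$. If the traceless part of $B$ is also determined by $z$,
then $f_t|_U$ and $f_{t'}|_U$ are conformally congruent by Proposition \ref{fund}. So $(c)$ holds if there is such a $z$ with $k\leq7$.

By (\ref{null}) there are three cases, up to a cyclic permutation of the indices.
\vspace{1ex}

\noindent\textit{Case 1: the $f_t$ are nondegenerate.} Take $\tr B=0$, so that $T=\nabla B+\frac12\mathrm{div}B\otimes g$.
Differentiate once the equations which say that $T$ is symmetric and $\mathcal K(B,T)=K$, and differentiate (\ref{orth}) twice.
The skew-symmetric part of $\nabla^2B$ is given by $B$ and the curvature of $g$. For the symmetric part $\sigma$ we obtain a linear system
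$$
L_{x,B}(\sigma)=R(x,B,\nabla B),
$$
where $L$ and $R$ depend smoothly on their arguments and $\ker L_{x,B}=\mathcal S_2$. By Lemma \ref{le:symbol} the map $L_{x,B}$ is injective, so
it has the smooth left inverse $(L^*L)^{-1}L^*$. Thus $\nabla^2B$ is determined by $z=(B,\nabla B)$, and $B$ can be recovered from $z(x_0,t)$.

It remains to count the values of $z(x_0,t)$. By (\ref{orth}), $B(x_0)$ lies in the four-dimensional space of
traceless tensors orthogonal to $K(x_0)$. If two members have the same $B(x_0)$, then their tensors $\nabla B(x_0)$
differ by an element of the corresponding space $\mathcal S_1$. Choose a linear map $\pi$ into $\R^3$ that is injective on
$\mathcal S_1$ for one value of $t$. It remains injective for nearby values, because $\mathcal S_1$ is the kernel of a linear map
that varies continuously. Then $(c)$ holds with $c(t)=(B(x_0),\pi\nabla B(x_0))$.
\vspace{1ex}

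\noindent\textit{Case 2: $T_{123}=0$ and $K_{23}=0$.} By (\ref{K}) we have
$K=\theta_1\otimes\eta+\eta\otimes\theta_1$, where $\eta=K_{12}\theta_2+K_{13}\theta_3\neq0$. The null cone of $K$ is thus a pair of
distinct planes, one of which is $e_1^\perp$. Hence $e_1$ does not depend on $t$. By (\ref{conn}) we have
$\w_{12}(e_3)=\w_{13}(e_2)=0$. So the restriction of $\nabla e_1$ to $e_1^\perp$, which does not depend on $t$ either, is diagonal in the frame
$e_2,e_3$, with entries $\w_{12}(e_2)$ and $\w_{13}(e_3)$.

Suppose that these entries are different. Then the whole principal frame is independent of $t$, and so are the $\w_{ij}$ and the $K_{ij}$.
Set $z=(a_1,a_2)$. The first equation in (\ref{conn}) shows that $T_{iij}$ is determined by $z$ for $i\neq j$. By (\ref{K}) so is $T_{iii}$.
The second equation in (\ref{conn}) then shows that $dz$ is determined by $z$, and $(c)$ follows.

Suppose now that $\w_{12}(e_2)=\w_{13}(e_3)=H$, that is, $e_1^\perp$ is umbilical. Then $T_{122}=a_3H$ and $T_{133}=-a_2H$, and (\ref{K}) gives
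$$
a_1T_{111}=2K_{23}=0.
$$
By Theorem \ref{umb} we are in case $(a)$.
\vspace{1ex}

\noindent\textit{Case 3: $T_{123}\neq0$ and $K(\xi,\xi)=0$ for $\xi=\xi_1^+$ or $\xi=\xi_1^-$.}
By (\ref{null}) the number $\sqrt{a_2}\sqrt{a_3}$ is real. We pass to the adapted frame with $\theta_3$ proportional to $\xi$, and
Lemma \ref{le:adapted} applies. Since $e_1$ is unchanged, (\ref{K}) shows that $p:=K_{11}$ vanishes nowhere. In the new frame
$$
K=\begin{pmatrix}p&q&r\\ q&-p&0\\ r&0&0\end{pmatrix}.
$$
If $y=h_{12}=0$ we are in case $(b)$. Assume therefore that $(y,h_{12})\neq(0,0)$. We distinguish two subcases.
\vspace{1ex}

\noindent\textit{Subcase 3.1: $r\neq0$.} Here $\det K=pr^2\neq0$, so the unit vectors at $x$ that are null for $K$ form a smooth curve.
The vector $e_3$ lies on this curve and fixes the whole frame, because $Ke_3=re_1$. The tangent to the curve at $e_3$ is orthogonal to $e_3$ and $Ke_3$,
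so it is spanned by $e_2$. We may thus write the frame as a function of $x$ and an arc-length parameter $\vartheta$ with $\d_\vartheta e_3=e_2$.
Set $z=(\vartheta,\tau)$. The frame, the components of $K$ and $\nabla K$, and the form $d\vartheta+\w_{23}$ are all determined by $z$.

Differentiating $K_{33}=0$ and $K_{23}=0$ gives
\be\label{dK}
2r\,\w_{13}=(\nabla K)_{33},\qquad r\,\w_{12}-p\,\w_{23}=(\nabla K)_{23}-q\,\w_{13}.
\ee
Hence the forms $\w_{13}$ and $r\w_{12}-p\w_{23}$ are determined by $z$. In particular this holds for $h_{11}$ and for
$h_{12}=\w_{13}(e_2)=\w_{23}(e_1)$, and then for $\w_{12}(e_1)$. By (\ref{twist}) it holds for $\w_{12}(e_3)$ and, since $p\neq0$, for
$\w_{23}(e_3)$. It also holds for $\w_{12}(e_2)-py/r$. Consequently, equations (\ref{kappa}) take the form
\be\label{two}
\kappa y=\Phi_1,\qquad \kappa h_{12}=\Phi_2-\frac{\tau p}{r}\,y,
\ee
with $\Phi_1$ and $\Phi_2$ determined by $z$. Eliminating $\kappa$ we find
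$$
\frac{\tau p}{r}\,y^2-\Phi_2\,y+\Phi_1h_{12}=0.
$$
The leading coefficient is nonzero, and we may assume that the discriminant vanishes either nowhere or everywhere. In both cases $y$ is determined by $z$.
Therefore so are all the connection forms, hence $d\vartheta$ and, by (\ref{dtau}), $d\tau$. As $(y,h_{12})\neq(0,0)$, it follows from
(\ref{two}) that $\kappa$ is determined by $z$ as well. Thus $(c)$ holds.
\vspace{1ex}

\noindent\textit{Subcase 3.2: $r=0$.} Now $e_3$ spans the kernel of $K$, so it does not depend on $t$. Let $\psi$ be the angle between $e_1$ and a fixed
unit section of $e_3^\perp$. Then $\w_{12}=d\psi+\w^0$ for a fixed one-form $\w^0$, while $\w_{13}$, $\w_{23}$ and the components of $K$ are determined by $\psi$.
Set $z=(\psi,\tau,\kappa)$. By (\ref{twist}) and (\ref{kappa}),
\be\label{w12}
\w_{12}(e_1)=\frac{\kappa y}{2\tau}-\w_{23}(e_3),\quad
\w_{12}(e_2)=\w_{13}(e_3)-\frac{\kappa h_{12}}{\tau},\quad
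\w_{12}(e_3)=h_{12}-\frac{p}{\tau^2}.
\ee
Thus $d\psi$ is determined by $z$. By (\ref{dtau}) and (\ref{dkappa}), so are $d\tau$, $e_1(\kappa)$ and $e_2(\kappa)$.

Only $e_3(\kappa)$ is missing. For $i=1,2$ we have
$$
e_3(\w_{12}(e_i))=d\w^0(e_3,e_i)+e_i(\w_{12}(e_3))+\w_{12}([e_3,e_i]).
$$
The right-hand side is determined by $z$, because $\w_{12}(e_3)$ does not involve $\kappa$. Differentiating the first two equations in (\ref{w12}) along $e_3$, we
conclude that $y\,e_3(\kappa)$ and $h_{12}\,e_3(\kappa)$ are determined by $z$. Hence so is $e_3(\kappa)$, and $(c)$ holds again.\qed

\begin{remark}\po\label{re:three}
\textnormal{The number seven is needed only in Case 1. In Cases 2 and 3 the map $c$ can be taken with values in $\R^3$.}
\end{remark}

The proof also gives a regularity statement.

\begin{corollary}\po
Let $(M^3,g)$ be real analytic, and let $f\colon M^3\to\R^4$ be a smooth conformal immersion that on no open subset is conformally flat,
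surface-like or conformally ruled. Then $f$ is real analytic on an open dense subset.
\end{corollary}

\proof Apply the preceding proof to a constant family, on the open dense subset where $K\neq0$. All the maps $\Phi$ that occur there are analytic when $g$ is.
Hence $z$ is analytic, as one sees by integrating along the rays of an analytic chart. Then the traceless part of $B$ is analytic, and so are $C$, $S$ and $F$.\qed

\section{Proof of Theorem \ref{main}}

Every nonempty open subset of $M^3\times\Lambda$ contains a product on which $K$ vanishes either everywhere or nowhere. The first possibility is case $(i)$.
In the second we apply Lemma \ref{le:main}. If $(c)$ held, the map $c$ would be injective, because the family is effective. By invariance of domain,
there is no continuous injective map from an open subset of $\R^m$ into $\R^7$ when $m\geq8$. Thus $(a)$ or $(b)$ holds, and the direct statement follows.

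For the converse, suppose first that $f$ is in class $(i)$ or $(ii)$. Then $M^3$ is locally conformal to a product $M^2\times\R$ with $M^2$ real analytic.
In class $(i)$ we may take $M^2$ flat. In class $(ii)$ it is the profile surface, with the metric induced from $\R^3$, from $\Sf^3$, or from the hyperbolic metric of $\R^3_+$, respectively.

Let $(u,v)$ be analytic coordinates centered at a point of $M^2$. We look for second fundamental forms $b=b_{11}du^2+2b_{12}\,du\,dv+b_{22}dv^2$ of isometric immersions of $M^2$ into $\R^3$.
Where $b_{11}\neq0$, the Gauss equation expresses $b_{22}$ in terms of $b_{11}$ and $b_{12}$. The Codazzi equations then give $\d_vb_{11}$ and $\d_vb_{12}$
in terms of $b_{11}$, $b_{12}$ and their $u$-derivatives. By the Cauchy--Kowalevski theorem there are solutions $b^t$, analytic in $(u,v,t)$ near the origin, with
$$
b^t_{11}(u,0)=1+\sum_{j=1}^mt_ju^j,\qquad b^t_{12}(u,0)=0.
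$$
The cylinders over the resulting surfaces have $B=b^t\oplus0$. If two of them are conformally congruent on an open subset, then $b^t=\pm b^{t'}$ there by Proposition \ref{fund}.
By analyticity this holds everywhere, and so $t=t'$.

Suppose now that $f$ is conformally ruled. The two-spheres that contain the leaves correspond to a curve of four-dimensional Lorentzian subspaces of
$\Les^6=\Les^4\oplus\R^2$. Write this curve as $\Gamma(s)\Les^4$, where the isometries $\Gamma(s)$ are chosen so that
\be\label{Gamma}
\Gamma^{-1}\Gamma'=\begin{pmatrix}0&-A^*\\ A&\mu J\end{pmatrix}.
\ee
Here $A(s)\colon\Les^4\to\R^2$ is linear, $\mu(s)$ is a function and $J$ is the rotation of $\R^2$ by a right angle. Up to a scalar factor, $F$ is given by
$F(\zeta,s)=\Gamma(s)\zeta$, where $\zeta$ runs over an open subset of a unit sphere $\Sf^2$ in the light cone of $\Les^4$. The induced metric is
$$
g_{\Sf^2}+|A(s)\zeta|^2ds^2.
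$$
This is the metric displayed after Theorem \ref{main}, and it does not involve $\mu$. With $N=\Gamma JA\zeta/|A\zeta|$, the tensor $B$ vanishes on the leaves and
$$
B(\d_s,\d_s)=\frac{\<A'\zeta,JA\zeta\>}{|A\zeta|}+\mu\,|A\zeta|.
$$
Keep $A$, and solve (\ref{Gamma}) with $\mu_t(s)=\mu_0+\sum_{j=1}^mt_js^j$. Take the constant $\mu_0$ so large that $B(\d_s,\d_s)>0$ near the given point for all small $t$.
If two of the resulting immersions are conformally congruent on an open subset, then $B^t\mp B^{t'}$ is a multiple of the metric there. It vanishes on the leaves, so it is zero.
By positivity $B^t=B^{t'}$, and hence $t=t'$. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{new}}

Throughout, $\{i,j,k\}=\{1,2,3\}$. Write $x_{ij}=x_i-x_j$, $Q_i=Q(x_i)$ and $g=\sum_iv_i^2dx_i^2$. The signs of $Q$ on the three intervals make $g$ positive definite, and
$$
\d_j\log v_i=\frac{1}{2x_{ij}}.
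$$
In orthogonal coordinates, the off-diagonal components of the Ricci tensor are multiples of
$\d_i\d_jv_k-\d_iv_k\,\d_j\log v_i-\d_jv_k\,\d_i\log v_j$. In our case this equals
$$
\frac{v_k}{4}\Big(\frac1{x_{ki}x_{kj}}-\frac1{x_{ki}x_{ij}}-\frac1{x_{kj}x_{ji}}\Big)=0.
$$
The sectional curvatures of the coordinate planes are
$$
k_{ij}=-\frac1{v_iv_j}\Big(\d_i\Big(\frac{\d_iv_j}{v_i}\Big)+\d_j\Big(\frac{\d_jv_i}{v_j}\Big)+\frac{\d_kv_i\,\d_kv_j}{v_k^2}\Big),
$$
that is,
\be\label{sec}
4k_{ij}=Q_i+Q_j-Q_k+x_{ik}Q_i'+x_{jk}Q_j'-\frac{2(x_{ik}Q_i-x_{jk}Q_j)}{x_{ij}}.
\ee
For diagonal tensors $B$ and $S$ with eigenvalues $\lambda_i$ and $S_i$, the Gauss equation (\ref{gauss}) is therefore equivalent to
\be\label{gdiag}
k_{ij}=\lambda_i\lambda_j+S_i+S_j.
\ee

A diagonal tensor with eigenvalues $b_i$ is a Codazzi tensor if and only if
\be\label{cdiag}
\d_jb_i=\frac{b_j-b_i}{2x_{ij}}.
\ee
For every small $\epsilon$, a solution of (\ref{cdiag}) is
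$$
b_i(\epsilon)=\frac{\sqrt{(1-\epsilon x_1)(1-\epsilon x_2)(1-\epsilon x_3)}}{1-\epsilon x_i}=\sum_{l\geq0}b_i^{(l)}\epsilon^l.
$$
Thus each coefficient $b^{(l)}$ is a Codazzi tensor. Set $\Sigma_l=b^{(l)}_i+b^{(l)}_j$. The identity $b_i(\epsilon)b_j(\epsilon)=1-\epsilon x_k$ gives
\be\label{rel}
b^{(1)}_ib^{(1)}_j=-\Sigma_2,\qquad b^{(1)}_ib^{(2)}_j+b^{(2)}_ib^{(1)}_j=-\Sigma_3.
\ee
With $d=x_i-x_j$, $e=x_i+x_j$ and $z=x_k$, expanding $b_i(\epsilon)$ and evaluating (\ref{sec}) for $Q=x^l$ yields the following table.
$$
\begin{array}{c|c|c}
l&\Sigma_l&4k_{ij}\\ \hline
0&2&-1\\
1&-z&-z\\
2&(d^2-z^2)/4&d^2-z^2\\
3&(2d^2e-d^2z-z^3)/8&2d^2e-d^2z-z^3\\
4&(3d^4+12d^2e^2-8d^2ez-2d^2z^2-5z^4)/64&(d^4+5d^2e^2)/2-2d^2ez-z^4
\end{array}
$$
Moreover, $b^{(1)}_i-b^{(1)}_j=d$ and $b^{(2)}_i-b^{(2)}_j=d(e-z)/2$, so that
$$
64\,b^{(2)}_ib^{(2)}_j=(d^2-z^2)^2-4d^2(e-z)^2.
$$
The last row of the table then says that $k_{ij}=3\Sigma_4-b^{(2)}_ib^{(2)}_j$ for $Q=x^4$.

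Now let $Q=-x^4+q_3x^3+q_2x^2+q_1x+q_0$. Since (\ref{sec}) is linear in $Q$, it follows from the table and (\ref{rel}) that, for every $t\in\R$, the commuting Codazzi tensors
\begin{align*}
B^t&=b^{(2)}+t\,b^{(1)},\\
S^t&=-3b^{(4)}+(2q_3+t)\,b^{(3)}+(q_2+t^2)\,b^{(2)}+\tfrac14q_1b^{(1)}-\tfrac18q_0\,b^{(0)}
\end{align*}
satisfy (\ref{gdiag}). Proposition \ref{fund} provides conformal immersions $f_t$ near any given point. They depend smoothly on $t$ if we fix the frame at that point.

The eigenvalues of $B^t$ satisfy
$$
\lambda_i-\lambda_j=x_{ij}\,y_k,\qquad y_k=\tfrac12(x_i+x_j-x_k)+t.
$$
Hence the traceless parts of $B^t$ and $\pm B^{t'}$ agree on no open subset if $t\neq t'$, and the family is effective. From (\ref{cdiag}) we also obtain
$$
\d_k\lambda_i=-\tfrac12y_j,\qquad \d_k\lambda_k=\tfrac12(y_i+y_j-y_k)=\tfrac14(3x_k-x_i-x_j)+\tfrac12t.
$$
Since $C=0$, we have $T_{iik}=\d_k\lambda_i/v_k$ and $T_{kkk}=\d_k\lambda_k/v_k$. Then (\ref{K}) gives
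$$
|K_{ij}|=\frac{|x_{12}\,x_{13}\,x_{23}|}{4v_k}\neq0,
$$
so $g$ is nowhere conformally flat. Furthermore, none of $T_{111}$, $T_{222}$, $T_{333}$ vanishes on an open subset.

On the other hand, where the principal curvatures are distinct, some $T_{iii}$ vanishes for each of the remaining classes in the statement. For surface-like hypersurfaces and for
envelopes of two-parameter sphere congruences, one of the curvature spheres is constant along its curvature lines. For a conformally ruled hypersurface, $B$ is a multiple of the metric on the
leaves. So there is an adapted frame with $e_3$ normal to them, and $T_{111}=\tau h_{12}=0$ by Lemma \ref{le:adapted}. This completes the proof of Theorem \ref{new}.

\begin{remark}\po
\textnormal{By the table, the metric (\ref{metric}) is conformally flat when $Q$ has degree at most three. Those metrics go back to Darboux \cite{da}; compare the Guichard nets of Bianchi type in \cite{hs}.
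For quartic $Q$ we have $T_{123}=0$ and $K_{ij}\neq0$, so by (\ref{null}) the $f_t$ are nondegenerate wherever their principal curvatures are distinct. Thus continuous deformations do occur in Case 1 of Lemma \ref{le:main}.}
\end{remark}

\end{document}
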